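\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title[The DGBO equation with one-sided weights]{The IVP for the dispersion generalized Benjamin-Ono equation with one-sided weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a solution of the dispersion generalized Benjamin-Ono equation to keep a prescribed decay as $x\to-\infty$ for positive times. It applies to every $L^2$ datum and every nondecreasing doubling weight, with no a priori regularity and no a priori decay at $+\infty$. We also bound from below, with the best constant, the tail of any $L^2$ solution on either half-line at three times. At two times, no polynomial decay on a half-line forces a solution to be zero, whereas vanishing on a half-line does so for solutions in $H^3$. All the results include the Benjamin-Ono equation.
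\end{abstract}

\maketitle

\section{Introduction}

We consider real solutions of the initial value problem (IVP)
\begin{equation}\label{DGBO}
\begin{cases}
\partial_tu+D^{1+a}\partial_xu+u\partial_xu=0,\qquad x,t\in\R,\quad 0\le a<1,\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
where $D^s$ is the Fourier multiplier with symbol $|\xi|^s$. This is the dispersion generalized Benjamin-Ono (DGBO) equation. The value $a=0$ gives the Benjamin-Ono (BO) equation, and the excluded value $a=1$ gives the Korteweg-de Vries (KdV) equation.

We use the following form of the well-posedness theory. If $s=0$ or $s\ge(1+a)/2$, the solution map for smooth data extends continuously from $H^s(\R)$ to $C([-T,T]:H^s(\R))$ for every $T>0$, and the $L^2$ norm is conserved. See \cite{IK} for $a=0$ and \cite{HIKK}, \cite{MV} for $0<a<1$. A solution will always mean one given by this flow. The flow is invariant under translations and under
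\begin{equation}\label{sym}
u(x,t)\longmapsto u(-x,-t).
\end{equation}

Iorio \cite{Io1}, \cite{Io2} discovered that the BO flow preserves only a limited amount of decay, and Fonseca and Ponce \cite{FP} found the exact exponents. Fonseca, Linares and Ponce treated the DGBO equation in the spaces
$$
Z_{s,r}=H^s(\R)\cap L^2(|x|^{2r}dx),\qquad \dot Z_{s,r}=\{f\in Z_{s,r}:\widehat f(0)=0\}.
$$

\begin{TA}[\cite{FLP}] Let $0<a<1$.
\begin{enumerate}
\item[(i)] If $s\ge(1+a)\lceil r\rceil$, the flow preserves $Z_{s,r}$ for $0<r<5/2+a$, and $\dot Z_{s,r}$ for $5/2+a\le r<7/2+a$.
\item[(ii)] Let $u\in C([-T,T]:Z_{s,r^-})$ be a solution, with $s\ge(1+a)r+(1-a)/2$. If $r=5/2+a$ and $u(t)\in Z_{s,r}$ at two times, then $\widehat u_0(0)=0$. If $r=7/2+a$ and $u(t)\in\dot Z_{s,r}$ at three times, then $u\equiv0$.
\end{enumerate}
\end{TA}

Related later results are in \cite{Cu}, \cite{FRR} and, for the BO equation, in \cite{LP2}. The closest to ours is due to Fonseca, Linares, M\'endez, Ponce, Ria\~no and Rodr\'iguez-Blanco.

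\begin{TB}[\cite{FLMPRR}] For $r\ge1/2$, part {\rm(i)} of Theorem A holds whenever $s\ge(1+a)r$.
\end{TB}

These authors also lower the regularity in part (ii). Moreover, they show, under some initial regularity, that membership in $L^2(|x|^{2r}dx)$ at two times forces $u\in H^{(1+a)r}$. So the relation $s\ge(1+a)r$ is sharp when decay is imposed at both ends of the line.

Our purpose is to separate the two ends, and to replace the sufficient conditions above by necessary and sufficient ones. The group velocity $(2+a)|\xi|^{1+a}$ is nonnegative, so for $t>0$ regularity should matter only at $+\infty$. For the KdV equation the use of one-sided weights goes back to Kato \cite{Ka}. In \eqref{DGBO} the dispersion is nonlocal, and every part of the solution produces an algebraic tail at $-\infty$. In addition, the quantities $\int u\,dx$ and $\int xu\,dx$, on which Theorem A depends, need not exist when $u$ decays on one side only.

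A \emph{weight} is a nondecreasing function $w:[0,\infty)\to[1,\infty)$ such that $w(2R)\le C_ww(R)$ for all $R$. We set, with the natural norms,
$$
L^2_{w,\pm}=\Big\{f\in L^2(\R):\int_{\pm x>0}w(|x|)^2f(x)^2\,dx<\infty\Big\}.
$$
The mean of the datum will be replaced by the transform
\begin{equation}\label{K}
\K f(x)=\int_{\{y\,:\,y/x<1/2\}}\frac{f(y)}{|x-y|^{3+a}}\,dy\quad\text{for }|x|\ge1,
\end{equation}
with $\K f(x)=0$ for $|x|<1$. It is defined for all $f\in L^2$, and $|\K f(x)|\le C|x|^{-5/2-a}\|f\|_2$. The restriction $r<7/2+a$ will be replaced by
\begin{equation}\label{W}
\int_1^\infty\frac{w(R)^2}{R^{8+2a}}\,dR<\infty .
\end{equation}

Here is the main result.

\begin{theorem}\label{T1}
Let $w$ be a weight, $T>0$, and let $u$ be the solution of \eqref{DGBO} with datum $u_0\in L^2(\R)$, $u_0\ne0$.

{\rm(a)} One has $u\in C([0,T]:L^2_{w,-})$ if and only if
$$
u_0\in L^2_{w,-},\qquad \K u_0\in L^2_{w,-},\qquad\text{and \eqref{W} holds}.
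$$

{\rm(b)} If $u_0\in H^s(\R)$ with $s\ge(1+a)/2$, and $w(R)\le C(1+R)^{s/(1+a)}$, the same equivalence holds with $L^2_{w,+}$ in place of $L^2_{w,-}$.
\end{theorem}

\begin{corollary}\label{C1}
Let $w(R)=(1+R)^r$ and $u_0\in L^2_{w,-}$. Then $u\in C([0,\infty):L^2_{w,-})$ in each of the following cases:
\begin{enumerate}
\item[(i)] $0<r\le2+a$;
\item[(ii)] $2+a<r<5/2+a$ and $|x|^{r-2-a}u_0\in L^2$;
\item[(iii)] $5/2+a\le r<7/2+a$, $|x|^\rho u_0\in L^2$ for some $\rho>1/2$ with $\rho\ge r-2-a$, and $\int u_0\,dx=0$.
\end{enumerate}
The same is true with $L^2_{w,+}$ in place of $L^2_{w,-}$ if $u_0\in H^{(1+a)\max(r,1/2)}$.
\end{corollary}

\begin{remarks}\hfill
\begin{enumerate}
\item[a)] By \eqref{sym}, the two half-lines exchange roles for negative times. Applying Corollary \ref{C1} on both of them gives Theorem A (i) and Theorem B. On the right half-line we do not reach $s=(1+a)r$ when $r<1/2$.
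\item[b)] The exponent $2+a$ in (i) is optimal. If $u_0=\mathbf 1_{x>2}\,x^{-1/2}/\log x$, then $\K u_0(x)\ge c|x|^{-5/2-a}/\log|x|$ for $x<-2$. So persistence fails for every $r>2+a$.
\end{enumerate}
\end{remarks}

Necessity in Theorem \ref{T1} follows from the next two results, which use decay at only two or three times.

\begin{theorem}\label{T2}
Let $w$ be a weight satisfying \eqref{W}, and let $u_0\in L^2(\R)$. If $u(t_1),u(t_2)\in L^2_{w,-}$ for some $t_1<t_2$, then $u(t)$ and $\K u(t)$ belong to $L^2_{w,-}$ for all $t\ge t_1$.
\end{theorem}

\begin{theorem}\label{T3}
Let $u_0\in L^2(\R)$ and $t_1<t_2<t_3$. For either choice of sign,
\begin{equation}\label{lower}
\liminf_{R\to\infty}R^{7/2+a}\max_{j=1,2,3}\|u(t_j)\|_{L^2(\pm x>R)}\ge C_a(t_2-t_1)(t_3-t_2)\|u_0\|_2^2,
\end{equation}
where
$$
C_a=\frac{\Gamma(4+a)\cos(\pi a/2)}{8\pi\sqrt{7+2a}}.
$$
For any $t_1<t_2<t_3$, equality holds for some nonzero solution.
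\end{theorem}

\begin{remarks}\hfill
\begin{enumerate}
\item[a)] If $f\in L^1$, then $|x|^{3+a}\K f(x)\to\int f$ as $|x|\to\infty$. So Theorem \ref{T2} with $w=(1+R)^{5/2+a}$ contains the first assertion of Theorem A (ii).
\item[b)] By Theorem \ref{T3}, an $L^2$ solution is zero as soon as $|x|^{7/2+a}u(t)$ is square integrable on one fixed half-line at three times. Nothing is assumed on the other half-line or at other times.
\end{enumerate}
\end{remarks}

Finally we ask which one-sided conditions at two times force $u\equiv0$. Vanishing does, but decay faster than every power does not.

\begin{theorem}\label{T4}
Let $u_0\in H^{(5+a)/2}(\R)$. If $u(t_1)$ vanishes on some half-line $(-\infty,x_0)$, then $u(t)$ is real analytic on $\R$ for every $t>t_1$. Consequently, if $u$ vanishes on the same half-line, left or right, at two different times, then $u\equiv0$.
\end{theorem}

\begin{theorem}\label{T5}
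Let $T>0$. There is a set of data $u_0\in H^\infty(\R)$ supported in $[0,\infty)$, dense in $L^2(0,\infty)$, whose solutions satisfy
$$
\lim_{x\to-\infty}|x|^N\partial_x^ku(x,T)=0\qquad\text{for all }N,k\ge0.
$$
\end{theorem}

\begin{remarks}\hfill
\begin{enumerate}
\item[a)] For the KdV equation, the support statement of Theorem \ref{T4} is due to Zhang \cite{Zh}, see also \cite{KPV}, and analyticity is due to Tarama \cite{Ta} and Rybkin \cite{Ry}. Our proof is a one-sided variant of the dilation method, which was used for the BO equation in \cite{HKO}. The survey \cite{LP1} discusses these questions.
\item[b)] The idea of cancelling a tail at a second time by adjusting moments of the datum appears in \cite{FLP} and \cite{Fl}, for finitely many terms of the tail. In Theorem \ref{T5} we cancel all the terms by adjusting the tail of the datum at $+\infty$. We do not decide the rates that lie between Theorems \ref{T4} and \ref{T5}.
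\end{enumerate}
\end{remarks}

Section 2 collects the estimates we need. Theorem \ref{T1} and Corollary \ref{C1} are proved in Section 3. Theorems \ref{T2}, \ref{T3}, \ref{T4} and \ref{T5} are proved in Sections 4 to 7, and the case of equality in \eqref{lower} is treated at the end of Section 7.

\section{Preliminary Estimates}

We write $\widehat f(\xi)=\int e^{-ix\xi}f\,dx$, $\la x\ra=(1+x^2)^{1/2}$, and
$$
\alpha=1+a,\quad p=2+a,\quad\beta=\tfrac72+a,\quad L=D^\alpha\partial_x,\quad M=\|u_0\|_2^2,
$$
$$
|f|_R=\|f\|_{L^2(-\infty,-R)}.
$$
In Sections 2 to 5, $k_R(x)=k(x/R)$. The constants in the estimates of this section depend only on $a$, the fixed auxiliary functions, the time interval, and an upper bound for $M$.

Recall that
$$
D^\alpha g(x)=c_\alpha\,\mathrm{p.v.}\!\int\frac{g(x)-g(y)}{|x-y|^{1+\alpha}}\,dy,\qquad c_\alpha=\frac{\Gamma(1+\alpha)\sin(\pi\alpha/2)}\pi.
$$
Hence, for $x$ outside the support of $g\in L^2$,
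\begin{equation}\label{kernel}
Lg(x)=\kappa\int\frac{\sgn(x-y)}{|x-y|^{3+a}}\,g(y)\,dy,\qquad\kappa=\frac{\Gamma(3+a)\cos(\pi a/2)}\pi>0.
\end{equation}

Weighted norms will be recovered from tails. For a bounded nonincreasing $m:(0,\infty)\to[0,\infty)$ and $1\le J\le\infty$, put
$$
\Sigma_J(m)=w(1)^2m(0^+)^2+\sum_{j=1}^Jd_j\,m(2^j)^2,\qquad d_j=w(2^j)^2-w(2^{j-1})^2.
$$
If $m$ is the indicator function of an interval starting at $0$, then $\Sigma_J(m)=w(2^n)^2$, where $n$ counts the points $2^j$, $1\le j\le J$, in that interval. By superposition,
\begin{equation}\label{sums}
\Sigma_J\big(m(\cdot/2)\big)\le C_w^2\,\Sigma_J(m),\qquad
\Sigma_\infty\big(R\mapsto|f|_R\big)\simeq\int_{-\infty}^0w(|x|)^2f^2\,dx.
\end{equation}
Taking $f=(1+|x|)^{-4-a}$, we see that
\begin{equation}\label{W2}
\eqref{W}\text{ holds}\iff\Sigma_\infty\big(R\mapsto(1+R)^{-\beta}\big)<\infty.
\end{equation}

\begin{lemma}\label{average}
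Let $u_0\in L^2$, $k\in H^\infty$ and $R\ge1$. Then
\begin{equation}\label{weak}
\frac d{dt}\int u\,k_R\,dx=R^{-p}\int u\,(Lk)_R\,dx+\frac1{2R}\int u^2(k')_R\,dx.
\end{equation}
This quantity is bounded by $C/R$. As $R\to\infty$ it equals $(Mk'(0)+o(1))/(2R)$, uniformly on bounded time intervals.
\end{lemma}

\begin{proof}
The identity holds for smooth solutions, and its integrated form passes to $L^2$ limits. The first term on the right is $O(R^{1/2-p})=O(R^{-3/2})$. Also $\int u^2(k')_R\to Mk'(0)$ by dominated convergence. The convergence is uniform because $\{u(t):|t|\le T\}$ is compact in $L^2$.
\end{proof}

The next lemma says that $\K u$ is almost conserved. Define
$$
G_Rf(x)=\int_{-R/2}^\infty\frac{f(y)}{(y-x)^{3+a}}\,dy,\qquad x<-R/2.
$$

\begin{lemma}\label{almost}
For $u_0\in L^2$, $R\ge2$ and $|t|\le T$,
$$
|G_Ru(t)-\K u_0|_R+|\K u(t)-\K u_0|_R\le CR^{-p}\big(|u(t)|_{R/2}+|u_0|_{R/2}\big)+CR^{-\beta}.
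$$
\end{lemma}

\begin{proof}
Choose $k\in H^\infty$ with $k(y)=(1+y)^{-3-a}$ for $y\ge-1/2$ and $k(y)=0$ for $y\le-3/4$. Put
$$
\widetilde\K f(x)=|x|^{-3-a}\int f(y)\,k(y/|x|)\,dy.
$$
For $x<-R$, the kernels of $G_R$, $\K$ and $\widetilde\K$ differ only where $3x/4\le y\le-R/2$, and there they are $O(|x|^{-3-a})$. So the three transforms of $f$ differ by at most $C|x|^{-5/2-a}|f|_{R/2}$. By Lemma \ref{average}, $|\widetilde\K u(t)-\widetilde\K u_0|\le C|x|^{-4-a}$. Now take norms in $L^2(-\infty,-R)$.
\end{proof}

Fix $\lambda\in(1,2]$ and a real $\eta\in C_0^\infty(-\lambda,-1)$ with $\int\eta^2=1$. Let $\phi(x)=\int_x^\infty\eta^2$, so that
$$
\mathbf 1_{x<-\lambda R}\le\phi_R\le\mathbf 1_{x<-R}.
$$
The following is the first step of the commutator expansion of Ginibre and Velo \cite{GV}; compare its use in \cite{Me}. We include the short proof.

\begin{lemma}\label{comm}
The symmetric operator $B_R=[L,\phi_R]+pR^{-1}\eta_RD^\alpha\eta_R$ is bounded on $L^2$, with norm at most $CR^{-p}$.
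\end{lemma}

\begin{proof}
By scaling we may take $R=1$. With $\omega(\xi)=\xi|\xi|^\alpha$, the kernel of $[L,\phi]$ in Fourier variables is
$$
\frac1{2\pi}\,\frac{\omega(\xi)-\omega(\zeta)}{\xi-\zeta}\,\widehat{\phi'}(\xi-\zeta).
$$
The oscillation of $\omega''$ on an interval of length $l$ is at most $Cl^a$. So the quotient equals $\frac12(\omega'(\xi)+\omega'(\zeta))+O(|\xi-\zeta|^{\alpha})$. By Young's inequality, $[L,\phi]+\frac p2(D^\alpha\eta^2+\eta^2D^\alpha)$ is bounded.

The operator $D^\alpha\eta^2+\eta^2D^\alpha-2\eta D^\alpha\eta$ has kernel $-c_\alpha(\eta(x)-\eta(y))^2|x-y|^{-1-\alpha}$. As $\alpha<2$, this is dominated by an integrable function of $x-y$, so this operator is bounded too.
\end{proof}

We now bound the error in Kato's identity \cite{Ka} in terms of the tail of $u$.

\begin{proposition}\label{energy}
Let $u_0\in H^\infty$ and $R\ge2$. Set
$$
E(t)=\int\phi_Ru^2\,dx,\qquad Q(t)=R^{-1}\|D^{\alpha/2}(\eta_Ru)\|_2^2.
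$$
Then
\begin{align}
|E'+pQ|&\le Q+CR^{-1}|u|_R^2+CR^{-p}|u|_R,\label{crude}\\
|E'+pQ|&\le Q+CR^{-1}|u|_{R/2}^2+CE^{1/2}|G_Ru|_R.\label{fine}
\end{align}
\end{proposition}

\begin{proof}
Since $L$ is skew-symmetric, the equation gives
$$
E'+pQ=\la B_Ru,u\ra-\frac2{3R}\int\eta_R^2u^3\,dx.
$$
Since $H^{1/4}\subset L^4$ and $1/4<\alpha/2$, the last term is bounded in absolute value by
$$
R^{-1}M^{1/2}\|\eta_Ru\|_4^2\le Q+CR^{-1}|u|_R^2.
$$
Write $u=f+g$ with $f=\mathbf 1_{x<-R'}u$, where $R'=R$ or $R'=R/2$. Then $B_Rg=-\phi_RLg$, so $\la B_Rg,g\ra=0$ and
$$
\la B_Ru,u\ra=\la B_Rf,f\ra+2\la B_Rg,f\ra.
$$
For $R'=R$, Lemma \ref{comm} gives \eqref{crude}. For $R'=R/2$, the first term is $O(R^{-p}|u|^2_{R/2})$, and \eqref{kernel} shows that $\la B_Rg,f\ra=\kappa\int\phi_R\,u\,G_Ru\,dx$. This gives \eqref{fine}.
\end{proof}

The last lemma is needed only in Sections 6 and 7. Let $S^\rho$ be the Fr\'echet space of real smooth functions with $|\partial_x^kf|\le C_k\la x\ra^{-\rho-k}$ for all $k\ge0$.

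\begin{lemma}\label{symbols}
If $u_0$ ranges over a bounded subset of $S^1$, then $u(t)$ and $Lu(t)$, $|t|\le T$, stay in a bounded subset of $S^{1/2}\cap H^\infty$.
\end{lemma}

\begin{proof}
In this proof, ``bounded'' means bounded in $L^\infty([-T,T]:H^m)$ for every $m$, uniformly in the datum. The data form a precompact subset of each $H^m$, so $u$ is bounded.

Let $\vartheta=x\partial_x$, and suppose that $\vartheta^ju$ is bounded for $j\le k$. Since $\vartheta L=L(\vartheta-p)$ and $\vartheta\partial_x=\partial_x(\vartheta-1)$, the function $v=\vartheta^ku$ solves
$$
\partial_tv+Lv+\partial_x(bv)=F.
$$
If $k=0$, then $b=u/2$ and $F=0$. If $k\ge1$, then $b=u$ and $F$ is a linear combination of terms $L\vartheta^ju$ and $\partial_x(\vartheta^iu\,\vartheta^ju)$ with $i,j<k$. So $F$ and $\vartheta F$ are bounded.

For $0<h<1$ put $f^h(x)=f(e^hx)$ and $\Delta f=(f^h-f)/h$. Then $\|\Delta f\|_{H^m}\le C_m\|\vartheta f\|_{H^m}$, and $z=\Delta v$ solves
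$$
\partial_tz+Lz+\partial_x(b^hz)+\partial_x(v\Delta b)=\frac{1-e^{-ph}}hLv^h+\frac{1-e^{-h}}h\partial_x(b^hv^h)+\Delta F.
$$
The right side is bounded uniformly in $h$. So is $v\Delta b$ if $k\ge1$, while $v\Delta b=uz/2$ if $k=0$. The linear $H^m$ energy estimate shows that $z$ is bounded uniformly in $h$. Letting $h\to0$, we find that $\vartheta^{k+1}u$ is bounded.

Thus $\vartheta^ku$ and $\vartheta^kLu$ are bounded for all $k$. The inequality $|x|f(x)^2\le\|f\|_2^2+2\|f\|_2\|\vartheta f\|_2$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{T1}}

By \eqref{sym}, part (b) is equivalent to the corresponding statement for $L^2_{w,-}$ on $[-T,0]$. So we work on the left half-line, with $I=[0,T]$ in case (a) and $I=[-T,0]$ in case (b).

\subsection{Sufficiency in part (a)} Put
$$
\mu(R)=\sup_{t\in I}|u(t)|_R,\qquad m_0(R)=|u_0|_R+|\K u_0|_R+(1+R)^{-\beta}.
$$
By \eqref{sums} and \eqref{W2}, the hypotheses say exactly that $\Sigma_\infty(m_0)<\infty$. Lemma \ref{almost} gives
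$$
|G_Ru(t)|_R\le Cm_0(R)+CR^{-p}\mu(R/2),\qquad t\in I.
$$
Suppose first that $u_0\in H^\infty$, and take $\lambda=2$. Since $p>1$, \eqref{fine} implies
$$
E'\le E+Cm_0(R)^2+CR^{-1}\mu(R/2)^2.
$$
By Gronwall's inequality,
\begin{equation}\label{rec}
\mu(2R)^2\le Cm_0(R)^2+CR^{-1}\mu(R/2)^2,\qquad R\ge2.
\end{equation}
For fixed $R$, every term depends continuously on $u_0\in L^2$. Hence \eqref{rec} holds for all $L^2$ solutions, with no hypothesis on their decay.

Let $X_J=\Sigma_J(\mu(2\,\cdot))$, which is finite for $J<\infty$, and let $\varepsilon=C_w^{-4}/4$. Take $R=2^j$ in \eqref{rec}, multiply by $d_j$ and sum. Only finitely many $j$ have $C2^{-j}>\varepsilon$, and $\mu^2\le M$. Using \eqref{sums}, we get
\begin{equation}\label{absorb}
X_J\le C'+\varepsilon\,\Sigma_J(\mu(\cdot/2))\le C'+\tfrac14X_J,
\end{equation}
with $C'$ independent of $J$. It follows that $\Sigma_\infty(\mu)<\infty$.

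We have $|u(t)-u(t')|_R\le2\mu(R)$ and $u\in C(I:L^2)$. So \eqref{sums} and dominated convergence give $u\in C(I:L^2_{w,-})$.

\subsection{Sufficiency in part (b)} Integrating \eqref{fine} backward in time gives \eqref{rec} with the additional term $C\int_IQ\,dt$ on the right. Since $2s/\alpha\ge1$, for every $\delta>0$ we have
$$
|\xi|^\alpha/R\le\delta+C_\delta(|\xi|^\alpha/R)^{2s/\alpha}.
$$
Therefore, with $\varepsilon$ as above,
$$
\mu(2R)^2\le Cm_0(R)^2+(CR^{-1}+\varepsilon)\mu(R/2)^2+C_\varepsilon R^{-2s/\alpha}\int_I\|\eta_Ru\|_{H^s}^2\,dt.
$$
This extends from smooth data to $H^s$ data by continuity of the flow.

By hypothesis $d_j\le C2^{2js/\alpha}$. Also $\sum_{j\ge1}\|\eta_{2^j}f\|_{H^s}^2\le C\|f\|_{H^s}^2$, by the Leibniz rule for integer $s$ and by interpolation otherwise. So the last term contributes a finite amount to the sum over $R=2^j$. We obtain \eqref{absorb} with $2\varepsilon$ and $\frac12$ in place of $\varepsilon$ and $\frac14$, and conclude as before.

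\subsection{Necessity} We use Theorem \ref{T2} and \eqref{lower}, whose proofs do not depend on this subsection. Suppose that $u(t)\in L^2_{w,-}$ for all $t\in I$, and choose $t_1<t_2<t_3$ in $I$. Since $u_0\neq0$, \eqref{lower} gives
$$
R^{-2\beta}\le C\sum_{j=1}^3|u(t_j)|_R^2\qquad\text{for all large }R.
$$
By \eqref{sums} and \eqref{W2}, condition \eqref{W} holds. Theorem \ref{T2}, applied at the endpoints of $I$, then gives $\K u_0\in L^2_{w,-}$. \qed

\subsection{Proof of Corollary \ref{C1}} Condition \eqref{W} holds since $r<7/2+a$. It remains to show that $|x|^r\K u_0\in L^2(\R)$. We use \cite[Theorem 319]{HLP}: a nonnegative kernel $A$ on $(0,\infty)^2$, homogeneous of degree $-1$, defines a bounded operator on $L^2$ if $\int_0^\infty A(1,y)y^{-1/2}dy<\infty$.

The kernel $K(x,y)$ of \eqref{K} satisfies, for $|x|\ge1$,
$$
0\le K(x,y)\le\frac C{(|x|+|y|)^{3+a}},\qquad
\big|K(x,y)-|x|^{-3-a}\big|\le\frac{C\min(1,|y|/|x|)}{|x|^{3+a}}.
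$$
Multiply these bounds by $|x|^{\rho+2+a}|y|^{-\rho}$. The first gives
$$
\big\||x|^{\rho+2+a}\K f\big\|_2\le C\big\||x|^\rho f\big\|_2
$$
for $0\le\rho<1/2$. The second gives the same inequality for $1/2<\rho<3/2$, provided $\int f=0$. In case (iii) we may decrease $\rho$ so that $\rho<3/2$. All three cases follow. \qed

\section{Proof of Theorem \ref{T2}}

We may take $t_1=0$ and $t_2=T$. Let $\mu$ be as in Section 3, with $I=[0,T]$. The plan is to recover $\K u_0$ from $u(T)-u_0$, up to an error which \eqref{rec} can absorb.

Choose $\zeta\in C_0^\infty(-3,-3/4)$ equal to $1$ on $[-2,-1]$. Let $R\ge2$ and $f=\mathbf 1_{x<-R/2}\,u$. By the equation and \eqref{kernel},
\begin{equation}\label{invert}
\kappa\int_0^T\zeta_RG_Ru\,dt=\zeta_R\big(u(T)-u_0\big)+\int_0^T\zeta_R\Big(Lf+\frac12\partial_x(f^2)\Big)dt
\end{equation}
in the sense of distributions.

Let $P$ be the Fourier projection onto $|\xi|\le R^{-1/2}$. If $h=Ph$ and $\|h\|_2=1$, then $\|\partial_x^k(\zeta_Rh)\|_2\le C_kR^{-k/2}$ for all $k$. By interpolation,
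$$
\|L(\zeta_Rh)\|_2\le CR^{-p/2},\qquad\|\partial_x(\zeta_Rh)\|_\infty\le CR^{-3/4}.
$$
By duality, the image under $P$ of the last term in \eqref{invert} has $L^2$ norm at most $CR^{-3/4}\mu(R/2)$.

On the support of $\zeta_R$, the Cauchy--Schwarz inequality gives $|\partial_x^kG_Ru|\le C_kR^{-5/2-a-k}$. Hence
$$
\|(1-P)(\zeta_RG_Ru)\|_2\le R^{3/2}\|\partial_x^3(\zeta_RG_Ru)\|_2\le CR^{-\beta}.
$$
These two estimates control the left side of \eqref{invert} in $L^2$. By Lemma \ref{almost},
$$
\|\K u_0\|_{L^2(-2R,-R)}\le C\big(\|\zeta_R(u(T)-u_0)\|_2+R^{-3/4}\mu(R/2)+R^{-\beta}\big).
$$
Square this and sum over $R,2R,4R,\dots$. With
$$
m_1(R)=|u_0|_{R/2}+|u(T)|_{R/2}+(1+R)^{-\beta},
$$
we obtain
\begin{equation}\label{Kbound}
|\K u_0|_R^2\le Cm_1(R)^2+CR^{-3/2}\mu(R/2)^2.
\end{equation}

It follows that \eqref{rec} holds with $m_1$ in place of $m_0$. By hypothesis $\Sigma_\infty(m_1)<\infty$, so the argument for \eqref{absorb} gives $\Sigma_\infty(\mu)<\infty$. Then \eqref{Kbound} gives $\K u_0\in L^2_{w,-}$. By Section 3.1, $u(t)\in L^2_{w,-}$ for every $t\ge0$. By Lemma \ref{almost}, the same is true of $\K u(t)$. \qed

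\section{Proof of Theorem \ref{T3}}

We prove \eqref{lower}. As in \cite{Io2} and \cite{FLP}, the obstruction comes from the growth of the first moment. Since that moment may not exist, we use Lemma \ref{average} instead.

By symmetry it suffices to treat the left half-line, with $t_1=0$. Let $\ell$ be the lower limit in \eqref{lower}, which we may assume finite. From now on $R\to\infty$ along a sequence for which $R^\beta\max_j|u(t_j)|_R\to\ell$.

Let $\mu(R')=\sup_{0\le t\le t_3}|u(t)|_{R'}$, and fix $\lambda\in(1,2]$. Integrating \eqref{crude} and passing to $L^2$ limits, we find for $R'\ge R$ that
$$
\mu(\lambda R')^2\le|u_0|_R^2+CR^{-1}\mu(R')^2+CR^{-p}\mu(R').
$$
Here $|u_0|_R^2=O(R^{-7})$ and $p\ge2$. Starting from $\mu^2\le M$, three applications give
$$
\mu(\lambda R)^2=O(R^{-1}),\qquad\mu(\lambda^2R)^2=O(R^{-2}),\qquad\mu(\lambda^3R)^2=O(R^{-3}).
$$

Let $\varphi\in C_0^\infty(-\infty,-1)$, and choose $\lambda$ so that $\varphi$ is supported in $(-\infty,-\lambda^3)$. Put
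$$
g(t)=\int u\,\varphi_R\,dx,\qquad h(t)=\int u\,(L\varphi)_R\,dx.
$$
By \eqref{weak} and the last bound, $g'=R^{-p}h+O(R^{-4})$ on $[0,t_3]$. By Lemma \ref{average} with $k=L\varphi$,
$$
h(t)=h(0)+\frac t{2R}M(L\varphi)'(0)+o(R^{-1}).
$$
Since $p+1<4$, it follows that
$$
g(t)=g(0)+tR^{-p}h(0)+\frac{t^2}4M(L\varphi)'(0)R^{-p-1}+o(R^{-p-1}).
$$
By \eqref{kernel}, $(L\varphi)'(0)=-(3+a)\kappa\int|y|^{-4-a}\varphi(y)\,dy$.

Write $t_2=\theta t_1+(1-\theta)t_3$. The combination $\theta g(t_1)+(1-\theta)g(t_3)-g(t_2)$ annihilates affine functions and sends $t^2$ to $(t_2-t_1)(t_3-t_2)$. Its absolute value is at most $2R^{1/2}\|\varphi\|_2\max_j|u(t_j)|_R$. As $\beta=p+3/2$, in the limit we get
$$
\frac{(3+a)\kappa M}4(t_2-t_1)(t_3-t_2)\Big|\int|y|^{-4-a}\varphi(y)\,dy\Big|\le2\ell\,\|\varphi\|_2.
$$
The norm of $|y|^{-4-a}$ in $L^2(-\infty,-1)$ is $(7+2a)^{-1/2}$. Taking the supremum over $\varphi$ with $\|\varphi\|_2=1$ gives \eqref{lower}. \qed

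\section{Proof of Theorem \ref{T4}}

In this section $s=(5+a)/2$, so that $2s=p+3$ and $p<s<3$. Integrals in $y$ are over $(0,\infty)$. We need a version of Kato's inequality with control on the number of derivatives.

\begin{lemma}\label{mellin}
There is $C=C(a)$ with the following property. Let $f\in H^\infty$ with $f,Lf\in S^{1/2}$, let $n\ge3$, and let $g=f^{(n)}$. Then
\begin{equation}\label{mel}
\int y^{2n-3}g\,Lg\,dy+n\int y^{2n-3-p}g^2\,dy\le(Cn)^{2n}\|D^sf\|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal Mg(z)=\int y^{z-1}g\,dy$ be the Mellin transform. Put $m=n-s>0$ and $z=m+\frac12+i\tau$. Since $p<s$, the integrals $\mathcal Mg(z)$ and $\mathcal M(Lg)(z+p)$ converge absolutely, and $y^mg$, $y^{m+p}Lg$ belong to $L^2(0,\infty)$.

We use Fourier inversion and the formula $\int y^{z-1}e^{-\epsilon y+iy\xi}dy=\Gamma(z)(\epsilon-i\xi)^{-z}$, and let $\epsilon\downarrow0$. The result is
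$$
\mathcal Mg(z)=F_++F_-,\qquad\mathcal M(Lg)(z+p)=\ell_+F_++\ell_-F_-,
$$
where
$$
F_\pm=\frac{\Gamma(z)}{2\pi}e^{\pm i\pi z/2}A_\pm,\qquad A_\pm=\int_0^\infty\xi^{-z}\,\widehat g(\pm\xi)\,d\xi,
$$
$$
\ell_\pm=\pm ie^{\pm i\pi p/2}\,\frac{\Gamma(z+p)}{\Gamma(z)}.
$$
Plancherel's theorem for the Mellin transform gives $\|A_\pm\|_{L^2(d\tau)}\le C\|D^sf\|_2$. Since $g$ is real and $2m+p=2n-3$, it also shows that the left side of \eqref{mel} equals
\begin{equation}\label{form}
\frac1\pi\int_0^\infty\Big(\re\big[\overline{(F_++F_-)}(\ell_+F_++\ell_-F_-)\big]+n|F_++F_-|^2\Big)d\tau.
\end{equation}

Let $\tau>0$. We have $z=z_0+n-3$ with $z_0=1-\frac a2+i\tau$. Stirling's formula for $\Gamma(z_0)$ and the functional equation give $|\Gamma(z)|\le C(n+\tau)^{n-2}e^{-\pi\tau/2}$. Thus
$$
|F_-|\le C(n+\tau)^{n-2}|A_-|,\qquad|F_+|\le C(n+\tau)^{n-2}e^{-\pi\tau}|A_+|.
$$
Stirling's formula also gives, uniformly for $\re z\ge1/2$,
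$$
\frac{\Gamma(z+p)}{\Gamma(z)}=\Big(z+\frac{p-1}2\Big)^p\big(1+O(|z|^{-2})\big),\qquad z+\frac{p-1}2=n-\frac32+i\tau.
$$
In particular $|\ell_\pm|\le C(n+\tau)^3$. Since $(n+\tau)^{2n}e^{-\pi\tau}\le n^{2n}$, the terms of \eqref{form} which contain $F_+$ are bounded by the right side of \eqref{mel}.

The remaining term is $(\re\ell_-+n)|F_-|^2$. With $\theta=\arctan((n-\frac32)/\tau)$, we have
$$
\re\ell_-=-\big|n-\tfrac32+i\tau\big|^p\big(\sin(p\theta)+O(\tau^{-2})\big).
$$
If $\tau\ge C_0n$ and $C_0=C_0(a)$ is large, this is at most $-cn\tau^{p-1}\le-n$, so the term is nonpositive. If $\tau\le C_0n$, the term is at most $(Cn)^{2n}|A_-|^2$.
\end{proof}

To prove the theorem we may take $t_1=x_0=0$. Fix $T,V>0$, and suppose first that $u_0\in C_0^\infty(0,\infty)$. The constants below depend only on $a$, $T$, $V$ and a bound for $\sup_{[0,T]}\|u\|_{H^s}$.

The function $U(y,t)=u(Vt-y,t)$ solves
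$$
\partial_tU=LU+(U-V)\partial_yU,\qquad U(y,0)=0\ \text{ for }y>0.
$$
For $n\ge2$ let
$$
e_n(t)^2=\int y^{2n-3}(U^{(n)})^2\,dy,
$$
so that $e_n(0)=0$. Lemma \ref{symbols} shows that $e_n$ is finite and that Lemma \ref{mellin} applies to $U$. It also justifies the differentiations in $t$ and the integrations by parts below.

From $e_2^2=-\int y^2U''U'''\,dy$ and $|U^{(j)}(y)|\le\int_y^\infty|U^{(j+1)}|$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{hardy}
e_2\le e_3,\qquad\sup_{y>0}y^{j-1}|U^{(j)}(y)|\le e_{j+1}\quad(j\ge2).
\end{equation}

For $n\ge3$, the Leibniz rule gives
$$
\tfrac12(e_n^2)'=\int y^{2n-3}U^{(n)}\Big(LU^{(n)}+(U-V)U^{(n+1)}+(n+1)U'U^{(n)}\Big)dy+N_n,
$$
where
$$
N_n=\frac12\sum_{j=2}^{n-1}\binom{n+1}j\int y^{2n-3}U^{(n)}U^{(j)}U^{(n+1-j)}\,dy.
$$
The functions $U$ and $U'$ are bounded. After an integration by parts, the second and third terms in the bracket contribute at most
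$$
Cne_n^2+Cn\int y^{2n-4}(U^{(n)})^2\,dy.
$$
Since $Cy^{-1}\le y^{-p}+C'$, Lemma \ref{mellin} yields
\begin{equation}\label{en}
\tfrac12(e_n^2)'\le C_1ne_n^2+(C_1n)^{2n}+N_n.
\end{equation}

For $n=3$, two integrations by parts and \eqref{hardy} give
$$
N_3=-3\int y^2(U'')^3dy=6\int U'\big(y(U'')^2+y^2U''U'''\big)dy\le Ce_3^2.
$$
Hence $e_3\le B$ on $[0,T]$ for some $B\ge1$. Put $\Lambda=C_1+3$. We claim that for $A$ large,
\begin{equation}\label{major}
e_n(t)\le b_n(t):=BA^{n-3}(n-3)!\,e^{\Lambda nt},\qquad n\ge3,\quad0\le t\le T.
\end{equation}

Let $n\ge4$ and assume \eqref{major} for smaller indices. If $2\le j\le(n+1)/2$, both $j+1$ and $n+1-j$ lie between $3$ and $n-1$, and
$$
\binom{n+1}j(j-2)!\,(n-2-j)!\le\frac{C(n-2)!}{j^2}.
$$
By \eqref{hardy} and the symmetry of the sum defining $N_n$,
$$
|N_n|\le e_n\sum_{2\le j\le(n+1)/2}\binom{n+1}je_{j+1}e_{n+1-j}\le CBe^{2\Lambda T}A^{-1}\,n\,e_nb_n.
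$$
Choose $A$, independently of $n$, so that this is at most $ne_nb_n$, and so that $(C_1n)^{2n}\le b_n^2$ for all $n\ge4$. At a first time where $e_n=b_n$, \eqref{en} would give
$$
\tfrac12(e_n^2)'\le(C_1+2)nb_n^2<\tfrac12(b_n^2)',
$$
which is impossible. This proves \eqref{major}.

By \eqref{hardy} and \eqref{major},
\begin{equation}\label{analytic}
|\partial_x^ju(x,t)|\le C^j\,j!\,(Vt-x)^{1-j},\qquad j\ge2,\quad x<Vt,\quad0\le t\le T.
\end{equation}
A datum in $H^s$ supported in $[0,\infty)$ is an $H^s$ limit of data in $C_0^\infty(0,\infty)$. The corresponding solutions converge in $C([0,T]:H^s)$, so \eqref{analytic} passes to the limit. Thus $u(t)$ is analytic on $(-\infty,Vt)$. Since $V$ and $T$ are arbitrary, $u(t)$ is analytic on $\R$ for each $t>0$.

If such a $u(t)$ vanishes on an interval, then $M=0$. The case of right half-lines follows from \eqref{sym}. \qed

\section{Proof of Theorem \ref{T5}}

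We work with functions whose Fourier transforms have complete expansions at $\xi=0$. Rapid decay at $-\infty$ will follow when all the coefficients are real.

\subsection{Expansions at the origin} Fix an even real $\chi\in C_0^\infty$ equal to $1$ near $0$. For $\sigma>0$, let $Y^\sigma$ be the Fr\'echet space of real $f\in L^2$ such that
$$
|\partial_\xi^k\widehat f(\xi)|\le C_{k,N}\,\xi^{\sigma-k}\la\xi\ra^{-N}\qquad\text{for }\xi>0\text{ and all }k,N.
$$
For $\gamma\ge1$, an integer $k\ge0$ and $b\in\mathbb C$, let $H_{\gamma,k}[b]$ be the real distribution whose Fourier transform is the continuous function equal to $b(i\xi)^\gamma\log^k(i\xi)$ for $\xi>0$. We use principal branches. Let $h_{\gamma,k}[b]$ be obtained by multiplying this Fourier transform by $\chi$.

A real smooth function has \emph{type} $(\gamma,k)$ if, up to a Schwartz function, it equals $|x|^{-1-\gamma}P_\pm(\log|x|)$ for $\pm x\ge1$, with polynomials $P_\pm$ of degree at most $k$. The following facts are classical.

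\begin{lemma}\label{classical}\hfill
\begin{enumerate}
\item[(i)] $Y^\sigma$ embeds continuously in $S^{1+\sigma}$.
\item[(ii)] If $\sigma>0$ is not an integer, $f\in S^{1+\sigma}$ and $\int f=0$, then
$$
f-\sum_{1\le j<\sigma}h_{j,0}\Big[\frac{(-1)^j}{j!}\int x^jf\,dx\Big]
$$
belongs to $Y^\sigma$ and depends continuously on $f$.
\item[(iii)] $h_{\gamma,k}[b]$ has type $(\gamma,k)$. If $b$ is real, then $P_-=0$ and $H_{\gamma,k}[b]$ is supported in $[0,\infty)$.
\item[(iv)] Every function of type $(\gamma,k)$ is a Schwartz function plus a sum of terms $h_{\gamma,j}[b_j]$ with $j\le k+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $k$-th derivative of the dyadic piece of $f$ with $|\xi|\sim K$ is $O(K^{1+\sigma+k}\la K\ra^{-N}\la Kx\ra^{-N})$ for every $N$. Sum over $K$.

(ii) The dyadic piece $f_K$ with $\la x\ra\sim K\ge1$ satisfies $|\partial_\xi^k\widehat{f_K}|\le CK^{k-\sigma}\la K\xi\ra^{-N}$. Summation gives the required bounds for $\xi\ge1$, and for $0<\xi\le1$ when $k>\sigma$. The bounds for $k<\sigma$ follow by integrating from $\xi=0$.

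(iii) The Fourier transform of $H_{\gamma,k}[b]-h_{\gamma,k}[b]$ is a smooth symbol. So this difference and all its derivatives decrease rapidly on $|x|\ge1$. The formula $\int_0^\infty\xi^\gamma e^{ix\xi}d\xi=\Gamma(1+\gamma)(-ix)^{-1-\gamma}$ gives
\begin{equation}\label{tails}
\pi H_{\gamma,k}[b](x)=
\begin{cases}
\partial_\gamma^k\big(\Gamma(1+\gamma)|x|^{-1-\gamma}\big)\im b,&x<0,\\
-\partial_\gamma^k\big(\Gamma(1+\gamma)\,x^{-1-\gamma}\im(be^{i\pi\gamma})\big),&x>0.
\end{cases}
\end{equation}

(iv) The zeros of $\sin\pi\gamma$ are simple. So by \eqref{tails}, real combinations of the $h_{\gamma,j}[1]$ with $j\le k+1$ produce any $P_+$ of degree at most $k$, with $P_-=0$. The reflection $x\mapsto-x$ conjugates the Fourier transform. It therefore preserves the span of the $h_{\gamma,j}[b]$ with $j\le k+1$ and $b\in\mathbb C$, which takes care of $P_-$.
\end{proof}

Let $\mathcal E=\{1+ma+n(1-a):m,n=0,1,2,\dots\}$. This set has no finite accumulation point and contains the positive integers. Define
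$$
\mathcal I=\Big\{(\gamma,k)\in\mathcal E\times\mathbb Z:0\le k\le\frac{\gamma-1}{1-a}\Big\},\qquad
\mathcal I_p=\{(\gamma+p,k):(\gamma,k)\in\mathcal I\}\subset\mathcal I.
$$
For $\sigma>0$ with $\sigma\notin\mathcal E$, let $X^\sigma$ be the direct sum of $Y^\sigma$ and the finite dimensional space spanned by the $h_{\gamma,k}[b]$ with $(\gamma,k)\in\mathcal I$, $\gamma<\sigma$. These Fr\'echet spaces decrease as $\sigma$ increases. Let $X\subset H^\infty$ be their intersection.

Each $f\in X^\sigma$ has coefficients $b_{\gamma,k}(f)\in\mathbb C$ for $\gamma<\sigma$. On bounded subsets of $X^\sigma$ they are continuous for the $L^2$ norm. Indeed, if $f_n\to f$ in $L^2$ within such a set, any limit point of the coefficients gives an expansion of $\widehat f$ with error $O(\xi^\sigma)$, and that expansion is unique.

To $f\in X$ we associate the formal series
$$
[f]=\sum_{(\gamma,k)\in\mathcal I}b_{\gamma,k}(f)\,z^\gamma\log^kz.
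$$
Imaginary parts of such series are taken coefficientwise. By Lemma \ref{classical} (i) and (iii), if $[f]$ is real, then $f$ and all its derivatives decrease rapidly at $-\infty$.

For $\xi>0$, the group $W(t)=e^{-tL}$ has symbol $\exp(t\nu(i\xi)^p)$, where
$$
\nu=ie^{-i\pi a/2},\qquad\im\nu=\cos(\pi a/2)>0.
$$
By Taylor's formula, $W(t)$ acts continuously on each $X^\sigma$, uniformly for $|t|\le T$, and $[W(t)f]=e^{t\nu z^p}[f]$.

\subsection{The nonlinear term} Put $\delta=(1-a)/2$ and $\mathcal N(u_0)=u(T)-W(T)u_0$. The point of the next lemma is that the nonlinearity gains more than $p$ orders.

\begin{lemma}\label{gain}
Let $\sigma,\sigma'\notin\mathcal E$, with $\sigma>1-\delta$ and $0<\sigma'\le\sigma+p+\delta$.
\begin{enumerate}
\item[(i)] The map $f\mapsto\partial_x(f^2)$ sends bounded subsets of $X^\sigma$ to bounded subsets of $X^{\sigma'}$. Every nonreal coefficient of $\partial_x(f^2)$ has index $(\gamma,k)\in\mathcal I_p$ with $\gamma\ge4$.
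\item[(ii)] If $u_0$ ranges over a bounded subset of $X^\sigma$, so does $u(t)$ for $|t|\le T$, and $\mathcal N(u_0)$ ranges over a bounded subset of $X^{\sigma'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $f=h+g$, with $h$ in the finite dimensional part and $g\in Y^\sigma\subset S^{1+\sigma}$. No logarithm occurs at $\gamma=1$, so $h\in S^2$. Since $p+\delta=3-\delta$,
$$
\partial_x(2hg+g^2)\in S^{3+\sigma+\min(\sigma,1)}\subset S^{1+\sigma'}.
$$
By Lemma \ref{classical} (ii), this function lies in $X^{\sigma'}$ with uniform bounds, and its coefficients are real.

It remains to consider $\partial_x(h^2)$, which is a quadratic map on a finite dimensional space. The derivative of $h_{\gamma_1,k_1}[b_1]\,h_{\gamma_2,k_2}[b_2]$ has type $(\gamma,k_1+k_2)$, where $\gamma=\gamma_1+\gamma_2+2\ge4$. By Lemma \ref{classical} (iv), it is a Schwartz function plus terms $h_{\gamma,j}[\,\cdot\,]$ with $j\le k_1+k_2+1$. These indices belong to $\mathcal I_p$, because
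$$
(\gamma-p)-1=(\gamma_1-1)+(\gamma_2-1)+(1-a).
$$
The Schwartz function has mean zero, so it belongs to $X$ and has real coefficients.

(ii) The data are bounded in $S^1$. By Lemma \ref{symbols}, $\partial_x(u^2)$ is bounded in $S^2$. It has mean zero, so it is bounded in $X^\tau$ for each $\tau\in(0,1)$. Now use
\begin{equation}\label{duhamel}
u(t)=W(t)u_0-\frac12\int_0^tW(t-t')\,\partial_x(u^2)(t')\,dt'.
\end{equation}
The integrand is continuous in $L^2$. When it is bounded in $X^\tau$, its coefficients are therefore continuous in $t'$, and we may integrate the coefficients and the remainder separately.

Thus $u(t)$ is bounded in $X^\tau$ for $1-\delta<\tau<\min(\sigma,1)$. By (i) and \eqref{duhamel}, we can raise $\tau$ repeatedly, by at least $p$ each time, until it reaches $\sigma$. One more application of (i) gives the assertion on $\mathcal N$.
\end{proof}

For $u_0\in X$ we therefore have $u(t)\in X$ and
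\begin{equation}\label{series}
[u(t)]=e^{t\nu z^p}[u_0]-\frac12\int_0^te^{(t-t')\nu z^p}[\partial_x(u^2)(t')]\,dt'.
\end{equation}
By Lemma \ref{gain} (i), $\im[\mathcal N(u_0)]$ contains only indices in $\mathcal I_p$.

Write $\im e^{T\nu z^p}=z^pq(z)$. Then $q$ is a real power series in $z^p$ with constant term $T\im\nu\ne0$, so it is invertible. The series
$$
\Phi(u_0)=-q(z)^{-1}z^{-p}\im[\mathcal N(u_0)]
$$
is real and has indices in $\mathcal I$. By \eqref{series}, $[u(T)]$ is real provided that
\begin{equation}\label{fixed}
[u_0]=\Phi(u_0).
\end{equation}

\subsection{Construction of the data} Fix $\varepsilon>0$ and a real $f\in C_0^\infty(0,\infty)$ with $\int f=0$. Such functions are dense in $L^2(0,\infty)$, belong to $X$, and have real coefficients. It suffices to solve \eqref{fixed} with $u_0\in X$ supported in $[0,\infty)$ and $\|u_0-f\|_2\le\varepsilon$.

Write $\mathcal E=\{1=\gamma_1<\gamma_2<\cdots\}$. Choose an increasing sequence $\sigma_n\notin\mathcal E$ with $\gamma_n-\delta<\sigma_n<\gamma_n$. Let $\rho_n$ be a complete translation invariant metric defining the topology of $X^{\sigma_n}$.

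For $v\in X$, let $\Phi_n(v)$ be the finite real vector formed by the coefficients of $\Phi(v)-[f]$ with exponent $\gamma_n$. It involves only coefficients of $\mathcal N(v)$ with exponent at most $\gamma_n+p<\sigma_n+p+\delta$. The map $\mathcal N$ is continuous on $L^2$. So by Lemma \ref{gain}, $\Phi_n$ is bounded and $L^2$-continuous on every subset of $X$ that is bounded in $X^{\sigma_n}$.

Every sequence is the moment sequence of a Schwartz function supported in $[0,\infty)$, see \cite{Du}. Choose a real such function $\psi$ with $\int\psi=1$ and all higher moments zero. For a real vector $b=(b_k)$ indexed by the $k$ with $(\gamma_n,k)\in\mathcal I$, set
$$
\Psi_n^Rb=\sum_kH_{\gamma_n,k}[b_k]*\big(R^{-1}\psi(\cdot/R)\big).
$$
This function is supported in $[0,\infty)$. For $\xi>0$ its Fourier transform is
$$
\widehat\psi(R\xi)\sum_kb_k(i\xi)^{\gamma_n}\log^k(i\xi).
$$
Since $\widehat\psi-1$ vanishes to infinite order at $0$, we have $\Psi_n^Rb\in X$ and
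$$
[\Psi_n^Rb]=\sum_kb_kz^{\gamma_n}\log^kz\qquad\text{for every }R.
$$
Since $\widehat\psi$ is a Schwartz function, $\Psi_n^Rb\to0$ in $Y^\sigma$ as $R\to\infty$ whenever $0<\sigma<\gamma_n$, uniformly for bounded $b$.

We now choose $K_n$, $\varepsilon_n$, $R_n$ and sets $\mathcal B_n\subset X$ by induction, starting from $\mathcal B_0=\{f\}$. Suppose that $\mathcal B_{n-1}$ is bounded in every $X^\sigma$. Then there are $K_n,\varepsilon_n>0$ such that
\begin{equation}\label{local}
|\Phi_n(v+g)|\le K_n\qquad\text{if }v\in\mathcal B_{n-1},\ g\in X,\ \rho_n(g,0)\le\varepsilon_n.
\end{equation}
Otherwise $\Phi_n$ would be unbounded on a sequence $v_j+g_j$ with $v_j\in\mathcal B_{n-1}$ and $g_j\to0$ in $X^{\sigma_n}$, and such a sequence is bounded in $X^{\sigma_n}$.

Next choose $R_n$ so large that $\Psi_n=\Psi_n^{R_n}$ satisfies
\begin{equation}\label{small}
\|\Psi_nb\|_2\le2^{-n}\varepsilon,\qquad\rho_m(\Psi_nb,0)\le2^{-n}\varepsilon_m\qquad(m\le n,\ |b|\le K_n).
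\end{equation}
Put $\mathcal B_n=\mathcal B_{n-1}+\{\Psi_nb:|b|\le K_n\}$. This set is again bounded in every $X^\sigma$.

The product $\mathcal Q=\prod_n\{|b^{(n)}|\le K_n\}$ is convex and compact in the product topology. For $\mathbf b\in\mathcal Q$ let
$$
v_{\mathbf b}=f+\sum_{n\ge1}\Psi_nb^{(n)}.
$$
By \eqref{small}, the series converges in each $X^{\sigma_m}$, uniformly on $\mathcal Q$. So $\mathbf b\mapsto v_{\mathbf b}$ is continuous into each of these spaces and has bounded image.

The sum of the terms with index at least $n$ lies within $\rho_n$-distance $\varepsilon_n$ of $0$. By \eqref{local}, $|\Phi_n(v_{\mathbf b})|\le K_n$. Hence $\mathbf b\mapsto(\Phi_n(v_{\mathbf b}))_{n\ge1}$ is a continuous map of $\mathcal Q$ into itself. By the Schauder--Tychonoff theorem it has a fixed point $\mathbf b$.

The datum $u_0=v_{\mathbf b}$ satisfies \eqref{fixed}, is supported in $[0,\infty)$, and has $\|u_0-f\|_2\le\varepsilon$. This proves Theorem \ref{T5}. \qed

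\subsection{Equality in Theorem \ref{T3}} By \eqref{sym} it suffices to treat the left half-line. Let $u_0\ne0$ be a Schwartz function of mean zero, and let $m=\int xu_0\,dx$. The series $[u_0]$ is real and begins with $-mz$, and $[\partial_x(u^2)]$ begins with $Mz$. By \eqref{series} and Lemma \ref{gain} (i),
$$
\im[u(t)]=-\cos(\pi a/2)\Big(mt+\frac{Mt^2}4\Big)z^{3+a}+\text{terms with larger exponents}.
$$
Thus \eqref{tails} gives
$$
\lim_{R\to\infty}R^\beta|u(t)|_R=2C_aM\,\big|t(t+4m/M)\big|.
$$
The root $t=-4m/M$ is the exceptional time found in \cite{FLP}.

Taking multiples of a fixed datum with $m\neq0$, we can give $m/M$ any nonzero value. After a translation in time, the polynomial $t(t+4m/M)$ can therefore be replaced by any monic quadratic with two distinct real roots. We take
$$
(t-t_1)(t-t_3)+\tfrac12(t_2-t_1)(t_3-t_2).
$$
Its values at $t_1,t_2,t_3$ alternate in sign and have modulus $\frac12(t_2-t_1)(t_3-t_2)$. The corresponding solution gives equality in \eqref{lower}. \qed

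\end{document}
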